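\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{question}[theo]{Question}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\title{Homotopy $K3$ surfaces, involutions, and exotic K\"ahler structures on Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We prove that in every dimension $n\geq 3$ there is a simply connected Calabi--Yau manifold with holonomy $SU(n)$ which is diffeomorphic to projective manifolds of positive Kodaira dimension. Every Kodaira dimension between $1$ and $n/2$ occurs on this one smooth manifold, for infinitely many deformation types. The main step is the construction of equivariant $h$-cobordisms between a $K3$ surface with an involution and homotopy $K3$ surfaces.
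\end{abstract}

\section{Introduction}

By the decomposition theorem \cite{beauville}, a compact K\"ahler manifold with $c_1=0$ has a finite \'etale cover which is a product of a torus, of hyper-K\"ahler manifolds and of strict Calabi--Yau manifolds. A \emph{strict Calabi--Yau manifold} is a simply connected projective manifold $X$ of dimension $n\geq3$ with $K_X\cong\cO_X$ and $H^0(X,\Omega^k_X)=0$ for $0<k<n$. Its Ricci-flat K\"ahler metrics have holonomy $SU(n)$.

One may ask whether these building blocks can be recognized, among K\"ahler manifolds, from the underlying smooth manifold. For tori the integral cohomology ring suffices \cite{catanese}. For $K3$ surfaces the topology does not suffice, since Kodaira \cite{kodaira} constructed homotopy $K3$ surfaces of Kodaira dimension $1$. However, Friedman and Morgan \cite{FM} proved that a complex surface \emph{diffeomorphic} to a $K3$ surface is a $K3$ surface.

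In higher dimension, products of $h$-cobordant surfaces with other manifolds show that the Kodaira dimension is not a differentiable invariant, see \cite{ruan}, \cite{CL}, \cite{rasdeaconu}. A manifold with $c_1=0$ obtained in this way is a product, and thus has reducible holonomy. For Calabi--Yau manifolds themselves, recent work has gone in the direction of rigidity. For example, Li \cite{li} proves that in even dimension $n\geq4$ they are never homeomorphic to K\"ahler manifolds with quasi-positive first Chern class. This leaves the question whether the theorem of Friedman and Morgan extends: is a K\"ahler manifold diffeomorphic to a strict Calabi--Yau manifold again Calabi--Yau? We show that the answer is negative in every dimension.

\begin{theo}\label{theomain}
For every $n\geq 3$ there is a strict Calabi--Yau manifold $X$ of dimension $n$ with the following property. For each integer $\kappa$ with $1\leq\kappa\leq n/2$, there are infinitely many projective manifolds, pairwise not deformation equivalent, which

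(a) are diffeomorphic to $X$ by an orientation preserving diffeomorphism, and

(b) have semiample canonical bundle and Kodaira dimension $\kappa$.
\end{theo}

These manifolds are distinguished by the divisibility of $c_1$. Hence their K\"ahler forms also give infinitely many symplectic structures on $X$ which are inequivalent under deformations and diffeomorphisms. For $n=3$, $X$ is a Borcea--Voisin threefold \cite{borcea}, \cite{voisin} with $h^{1,1}=16$ and $h^{2,1}=10$.

\begin{rema}
As we recall it, threefolds homeomorphic to Calabi--Yau threefolds were considered by Oguiso and Peternell in the 1990s. We have not been able to consult that work, so we do not exclude an overlap when $n=3$. We know of no earlier example with $n\geq4$.
\end{rema}

Our examples are resolved quotients of products of surfaces, so we need an $h$-cobordism of surfaces which respects a group action. For each odd $p\geq1$ we will construct a rational surface $Y_p$ and a smooth rational curve $C_p\subset Y_p$ with $C_p^2=-4$. The double cover $S_p\to Y_p$ branched along $C_p$ is a $K3$ surface for $p=1$, and a homotopy $K3$ surface of Kodaira dimension $1$ for $p>1$.

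By Grauert's theorem \cite{grauert}, a neighbourhood of $C_p$ is biholomorphic to a neighbourhood of the zero section in $\cO_{\PP^1}(-4)$. We fix such identifications, and a small closed disc bundle $\nu$ which is then contained in both $Y_1$ and $Y_p$. Let $M_p$ be the complement in $Y_p$ of the interior of $\nu$. We will deduce Theorem \ref{theomain} from the following statement.

\begin{theo}\label{theocobordism}
For every odd $p$, the manifolds $M_1$ and $M_p$ are smoothly $h$-cobordant relative to the boundary. That is, there is a compact oriented smooth $5$-manifold $W$ with
$$\partial W=M_1\cup(\partial\nu\times[0,1])\cup(-M_p)$$
such that the inclusions of $M_1$ and $M_p$ in $W$ are homotopy equivalences.
\end{theo}

The proof follows the method of Wall \cite{wall} and of Hambleton and Kreck \cite{HK}. A bordism group detected by a single characteristic number gives a diffeomorphism after connected sum with copies of $S^2\times S^2$, and one then cancels these copies. The same strategy was used for surfaces in $S^4$ by Finashin, Kreck and Viro \cite{FKV}. The general smooth cancellation theorem \cite[Theorem 1.1]{CrS} requires two summands $S^2\times S^2$, while here we only have one, and only at the level of intersection forms. We therefore prove the algebraic statement that we need, which is a special case of the algebra in \cite{HK}.

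The surfaces are constructed in Section \ref{secsurfaces}. Section \ref{secreduction} shows that Theorem \ref{theocobordism} implies Theorem \ref{theomain}, and Theorem \ref{theocobordism} is proved in Section \ref{secproof}. The last section discusses what remains open, in particular the hyper-K\"ahler case.

\section{The surfaces $Y_p$ and $S_p$\label{secsurfaces}}

We start with Halphen surfaces, see for example \cite{CD}. Fix an odd integer $p\geq1$, a smooth cubic $F\subset\PP^2$, and $\eta\in{\rm Pic}^0(F)$ of order exactly $2p$. Choose very general points $x_1,\dots,x_8\in F$ and define $x_9\in F$ by
$$\cO_F(3)(-x_1-\dots-x_9)\cong\eta .$$
Let $P$ be the blow-up of $\PP^2$ at these nine points, and denote again by $F$ the strict transform of the cubic. Then $K_P=-F$ and $\cO_F(F)=\eta$.

\begin{lemm}\label{lehalphen}
The system $|2pF|$ defines an elliptic fibration $P\to\PP^1$. All its fibres other than $2pF$ are reduced and irreducible, and one of them is singular.
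\end{lemm}

\begin{proof}
Consider the sequences $0\to\cO_P((j-1)F)\to\cO_P(jF)\to\eta^j\to0$. They show by induction that $h^0(jF)=1$ and $h^1(jF)=0$ for $0\leq j<2p$. They then show that $|2pF|$ is a pencil with a member disjoint from $F$. So it has no base points. Its fibres are connected since $h^0(2pF)=2$, and have arithmetic genus $1$ by adjunction.

As $x_1,\dots,x_8$ are very general, the kernel of ${\rm Pic}(P)\to{\rm Pic}(F)$ is generated by $2pF$. A component of a fibre other than $2pF$ is disjoint from $F$, so its class lies in this kernel. It is therefore the whole fibre. Finally $F$ is smooth and $\chi_{\rm top}(P)=12$, so there is a singular fibre.
\end{proof}

Choose a singular fibre. It is a rational curve with one double point. Let $Y_p\to P$ be the blow-up of this point, $G$ the exceptional curve, and $C_p$ the strict transform of the fibre. Then $C_p$ is a smooth rational curve with $C_p^2=-4$. Setting $L:=pF-G$, we have
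\begin{equation}\label{eqclasses}
C_p\sim 2L,\qquad L^2=-1,\qquad K_{Y_p}+L=(p-1)F .
\end{equation}
Let $\pi:S_p\to Y_p$ be the double cover branched along $C_p$, let $\iota$ be its involution, and let $R\subset S_p$ be the ramification curve. Thus $R\sim\pi^*L$ and $R^2=-2$.

\begin{prop}\label{propsurfaces}
(1) The surface $S_p$ is simply connected and $K_{S_p}=(p-1)\pi^*F$. In particular $S_p$ is spin and $S_1$ is a $K3$ surface.

(2) The group $\pi_1(M_p)$ has order $2$, and the universal cover of $M_p$ is $\widetilde M_p=\pi^{-1}(M_p)$.

(3) Let $\ell$ be the real line bundle on $M_p$ associated with this cover. Then $T_{M_p}\oplus\ell\oplus\ell$ admits a spin structure.

(4) The manifold $M_p$ has Euler characteristic $11$ and signature $-8$.
\end{prop}

\begin{proof}
(1) The formula for $K_{S_p}$ follows from (\ref{eqclasses}). The divisors $p\,\pi^*F$ and $R+\pi^*G$ are disjoint and linearly equivalent. They define a morphism $u:S_p\to\PP^1$ with $u^{-1}(\infty)=p\,\pi^*F$ and $u^{-1}(0)=R+\pi^*G$. For a suitable coordinate, $u^2$ is the pull-back of the fibration of Lemma \ref{lehalphen}. Hence the other fibres of $u$ map isomorphically to fibres of $P\to\PP^1$.

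So $u$ is an elliptic fibration, all of whose fibres are reduced except possibly $u^{-1}(\infty)$. Moreover $\chi_{\rm top}(S_p)=2\cdot13-2=24$. An elliptic surface over $\PP^1$ with positive Euler characteristic and at most one multiple fibre is simply connected \cite[Chapter II, Theorem 2.3]{FM}.

(2) Consider the restriction $u:S_p\setminus(R\cup\pi^{-1}F)\to\C$. Its general fibre is an elliptic curve. Every fibre has a point where $u$ is smooth, because $\pi^*G$ is reduced. By \cite[Lemma 1.5]{nori}, the fundamental group of the general fibre surjects onto that of $S_p\setminus(R\cup\pi^{-1}F)$. Therefore $\pi_1(S_p\setminus R)$ is abelian.

By (1), $H_1(S_p\setminus R,\Z)$ is the cokernel of the map $H_2(S_p,\Z)\to\Z$ given by intersection with $R$. This map is onto, since a class of square $-2$ is primitive. So $\widetilde M_p$ is simply connected.

(3) By (\ref{eqclasses}), and since $p$ is odd, $w_2(Y_p)$ is the reduction of $L$ modulo $2$. On $M_p$ the line bundle $\cO(-L)$ is $\ell\otimes\C$. Hence $w_2(M_p)=w_2(\ell\oplus\ell)$.

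(4) The surface $Y_p$ has Euler characteristic $13$ and signature $-9$, and $\nu$ has Euler characteristic $2$ and signature $-1$.
\end{proof}

\section{Reduction to Theorem \ref{theocobordism}\label{secreduction}}

We use the construction of Borcea and Voisin, in the iterated form of Cynk and Hulek \cite{CH}. By a \emph{manifold with a reflection} we mean a complex manifold $A$ with a holomorphic involution $\iota$ whose fixed locus $D$ is a smooth divisor, possibly empty. The quotient $\bar A=A/\iota$ is a manifold.

Given two such manifolds $A$ and $A'$, let $b:V\to A\times A'$ be the blow-up of $D\times D'$. The involution $(\iota,\iota')$ lifts to $V$, and its fixed locus is the exceptional divisor. We set
$$A*A':=V/(\iota,\iota'),$$
and let $\varpi:V\to A*A'$ be the quotient map. The involutions $(\iota,1)$ and $(1,\iota')$ induce the same involution of $A*A'$, and it is again a reflection. Indeed, if $z,z'$ are anti-invariant local equations of $D,D'$, then $z^2$ and $z'/z$ are part of a coordinate system on a chart of $A*A'$, and the involution changes the sign of $z'/z$. Since $\varpi$ is simply ramified along the exceptional divisor of $b$, we have
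\begin{equation}\label{eqcan}
\varpi^*K_{A*A'}=b^*K_{A\times A'} .
\end{equation}
We define inductively $A_1*\dots*A_m:=(A_1*\dots*A_{m-1})*A_m$. This manifold has a proper surjective map $(\rho_1,\dots,\rho_m)$ to $\bar A_1\times\dots\times\bar A_m$.

\begin{lemm}\label{lelocal}
Let $m\geq2$, let $X=A_1*\dots*A_m$, and let $Z$ be the same product with the factor $A_i$ omitted. Let $U\subset\bar A_i$ be an open set with preimage $\widetilde U\subset A_i$.

(1) The manifold $\rho_i^{-1}(U)$ is obtained by replacing $A_i$ with $\widetilde U$ in the product.

(2) If $\widetilde U\to U$ is unramified, then $\rho_i^{-1}(U)=(\widetilde U\times Z)/(\Z/2)$, where $\Z/2$ acts diagonally.
\end{lemm}

\begin{proof}
Blow-ups and quotients commute with restriction to invariant open sets, which gives (1). For (2), suppose first that $\widetilde U=U\times\{\pm1\}$. There are natural identifications
$$\widetilde U*A=A*\widetilde U=U\times A,\qquad (U\times A)*A'=U\times(A*A'),$$
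compatible with the reflections. They give $\rho_i^{-1}(U)=U\times Z$. Changing the trivialization of $\widetilde U$ by its involution changes this identification by the reflection of $Z$. The general case follows by gluing.
\end{proof}

Now let $n\geq3$ and $k=\lfloor n/2\rfloor$. Let $E$ be an elliptic curve with the reflection $-1$. For odd positive integers $\mathbf p=(p_1,\dots,p_k)$ we set
$$X_{\mathbf p}:=\begin{cases}S_{p_1}*\dots*S_{p_k}&\text{if $n$ is even},\\ S_{p_1}*\dots*S_{p_k}*E&\text{if $n$ is odd}.\end{cases}$$
There are at least two factors in each case, and $X_{\mathbf p}$ is a projective manifold of dimension $n$.

\begin{prop}\label{propX}
(1) The manifold $X_{\mathbf p}$ is simply connected.

(2) We have $K_{X_{\mathbf p}}=\sum_{i=1}^k(p_i-1)\rho_i^*F$. This line bundle is semiample, and the Kodaira dimension is the number of indices $i$ with $p_i>1$.

(3) The manifold $X_{(1,\dots,1)}$ is a strict Calabi--Yau manifold.
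\end{prop}

\begin{proof}
(1) The quotient of a simply connected manifold by a properly discontinuous group generated by elements with fixed points is simply connected \cite{armstrong}. If $A,A'$ are simply connected with non-empty fixed loci, this applies to $V$ and $(\iota,\iota')$. If $A$ is as before and $A'=E=\C/\Gamma$, it applies to the universal cover of $V$ and the group $\Gamma\rtimes\Z/2$. Indeed this group is generated by the elements outside $\Gamma$, which all have fixed points. We conclude by induction on the number of factors.

(2) The map $\varpi^*$ is injective on rational cohomology. So (\ref{eqcan}) and Proposition \ref{propsurfaces}(1) give the formula in $H^2(X_{\mathbf p},\Q)$, by induction. By (1), the Picard group injects into this space. Let $\kappa$ be the number of indices with $p_i>1$. Since $2p_iF$ is a fibre of $Y_{p_i}\to\PP^1$, a multiple of $K_{X_{\mathbf p}}$ is the pull-back of an ample line bundle under a surjective morphism $X_{\mathbf p}\to(\PP^1)^\kappa$.

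(3) The holomorphic forms on $A*A'$ are the $(\iota,\iota')$-invariant holomorphic forms on $A\times A'$. Suppose that on each of $A$ and $A'$ the holomorphic forms are spanned by $1$ and an anti-invariant form of top degree. Then the same holds on $A*A'$. This property holds for $E$, and for $S_1$ because $Y_1$ is rational. Together with (1) and (2), this proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theomain}, assuming Theorem \ref{theocobordism}]
We first show that the oriented diffeomorphism type of $X_{\mathbf p}$ does not depend on $\mathbf p$. It is enough to compare two of these manifolds, $X'$ and $X''$, which differ only in the $i$-th factor, equal to $S_1$ for $X'$ and to $S_p$ for $X''$. Let $Z$ be the $*$-product of the other factors.

The lens space $\partial\nu$ has a unique connected double cover. Hence the branched covers $S_1\to Y_1$ and $S_p\to Y_p$ are biholomorphic over a neighbourhood of $\nu$. By Lemma \ref{lelocal}, we have decompositions
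$$X'=N\cup(\widetilde M_1\times Z)/(\Z/2),\qquad X''=N\cup(\widetilde M_p\times Z)/(\Z/2),$$
with the same piece $N=\rho_i^{-1}(\nu)$.

Let $W$ be as in Theorem \ref{theocobordism}, and let $\widetilde W$ be its universal cover, which has degree $2$. The flat bundle $(\widetilde W\times Z)/(\Z/2)$ over $W$ restricts over $M_1$ and $M_p$ to the two pieces above. Over $\partial\nu\times[0,1]$ it restricts to $\partial N\times[0,1]$. We can therefore form
$$\mathcal W:=(N\times[0,1])\cup(\widetilde W\times Z)/(\Z/2),$$
which is a smooth oriented cobordism between $X'$ and $X''$.

There is a strong deformation retraction of $W$ onto $M_1\cup(\partial\nu\times[0,1])$. It lifts to the flat bundle and extends by the identity to $N\times[0,1]$. So $\mathcal W$ deformation retracts onto $X'\cup(N\times[0,1])$, hence onto $X'$. The same holds for $X''$. Thus $\mathcal W$ is an $h$-cobordism between simply connected manifolds of real dimension $2n\geq6$. By Smale's theorem \cite{smale}, $X'$ and $X''$ are diffeomorphic as oriented manifolds.

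Now take $X=X_{(1,\dots,1)}$. Given $\kappa$, take $\mathbf p=(p,\dots,p,1,\dots,1)$ with $\kappa$ entries equal to $p>1$. Proposition \ref{propX} gives (b), and shows that $c_1(X_{\mathbf p})$ is a nonzero class divisible by $p-1$. Its divisibility, which is a deformation invariant, thus takes infinitely many values as $p$ varies.
\end{proof}

\section{Proof of Theorem \ref{theocobordism}\label{secproof}}

We write $\Lambda=\Z[T]/(T^2-1)$ for the group ring of $\pi_1(M_p)$. The $\Lambda$-module $\pi_2(M_p)=H_2(\widetilde M_p,\Z)$ carries the symmetric $\Lambda$-bilinear form
$$\lambda(x,y)=x\cdot y+(x\cdot\iota y)\,T .$$
The number $x\cdot x$ is even because $S_p$ is spin. The number $x\cdot\iota x$ is also even: for a generically immersed sphere, $\iota$ acts freely on the corresponding intersection points and preserves their signs. Hence $q(x):=\frac12\lambda(x,x)$ is a quadratic form with values in $\Lambda$.

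A \emph{hyperbolic pair} is a pair $(x,y)$ with $q(x)=q(y)=0$ and $\lambda(x,y)=1$. It spans an orthogonal direct summand, called a hyperbolic plane. Connected sum with $S^2\times S^2$ adds to $\pi_2$ a hyperbolic plane $H=\Lambda e\oplus\Lambda f$, where $e$ and $f$ are the classes of the two factors.

\subsection{Quadratic forms over $\Lambda$}

Let $\epsilon_\pm:\Lambda\to\Z$ be the homomorphisms $T\mapsto\pm1$. They identify $\Lambda$ with the ring of pairs of integers of the same parity. We call $s\in\Lambda$ \emph{regular} if $\epsilon_+(s)\epsilon_-(s)\neq0$. In that case $\Lambda/s\Lambda$ is finite.

\begin{lemm}\label{leeuclid}
If $r,s\in\Lambda$ generate the unit ideal, then $(r,s)$ can be transformed into $(0,1)$ by repeatedly adding a multiple of one entry to the other.
\end{lemm}

\begin{proof}
By the Euclidean algorithm we may assume that $\epsilon_+(r,s)=(0,1)$. Then $\epsilon_-(r)$ is even and $\epsilon_-(s)$ is odd. Operations with multipliers in $\Z(1-T)$ do not change $\epsilon_+(r,s)$. On $\epsilon_-(r,s)$ they add any even multiple of one entry to the other. As long as $\epsilon_-(r)\neq0$, such an operation can make the larger entry smaller than the other in absolute value. We thus reach $\epsilon_-(r,s)=(0,\pm1)$, that is, $(r,s)=(0,1)$ or $(0,T)$. In the second case we continue with $(0,T)\to(1,T)\to(1,1)\to(0,1)$.
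\end{proof}

Let $(K,q)$ be a quadratic $\Lambda$-module which is free of finite rank over $\Z$. For $u\in K$ and $h\in\{e,f\}$, the Eichler transformation
\begin{equation}\label{eqeichler}
t(h,u)(x)=x+\lambda(x,h)\,u-\lambda(x,u)\,h-q(u)\lambda(x,h)\,h
\end{equation}
is an isometry of $K\perp H$. Let $\mathcal G$ be the group generated by these isometries.

\begin{prop}\label{proptransitive}
Assume that $K=K_0\perp H_1$, where $H_1$ is spanned by a hyperbolic pair $(e_1,f_1)$, and that there is $u_0\in K_0$ with $q(u_0)=-1$. Then $\mathcal G$ acts transitively on the hyperbolic pairs of $K\perp H$.
\end{prop}

\begin{proof}
Let $(x,y)$ be a hyperbolic pair. We will move it to $(f,e)$. Write
$$x=v+\alpha e+\beta f+\gamma e_1+\delta f_1\quad(v\in K_0),\qquad A=\begin{pmatrix}\alpha&\gamma\\-\delta&\beta\end{pmatrix}.$$
Since $q(x)=0$, we have $\det A=-q(v)$. By (\ref{eqeichler}), the transformations $t(h,ce_1)$ and $t(h,cf_1)$, for $c\in\Lambda$, fix $v$ and perform all elementary row and column operations on $A$. For $u\in K_0$, the transformation $t(e,u)$ fixes $\beta,\gamma,\delta$ and acts by
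\begin{equation}\label{eqmove}
v\mapsto v+\beta u,\qquad \alpha\mapsto\alpha-\lambda(v,u)-\beta q(u).
\end{equation}

\emph{Step 1: we make $\beta$ regular.} For $u\in K$, the transformation $t(f,u)$ replaces $\beta$ by $\beta-\lambda(x,u)-\alpha q(u)$. Applying $\epsilon=\epsilon_+$ or $\epsilon_-$ gives a polynomial function of $u$ on the lattice $K$. If this function were zero, its three homogeneous parts would vanish. Then $\epsilon$ would kill $\beta$, $\lambda(x,K)$ and, taking $u=u_0$, also $\alpha$. This contradicts $\lambda(x,y)=1$. Hence both polynomials are nonzero, and we choose $u$ where neither vanishes.

\emph{Step 2: we make the entries of $A$ generate $\Lambda$.} The ideal $I=(\beta,\gamma,\delta)$ now has finite index. From $\lambda(x,y)=1$ we get $u_1\in K_0$ such that $\alpha$, $\lambda(v,u_1)$ and $I$ generate $\Lambda$. Choose $c\in\Lambda$ such that, for each of the finitely many maximal ideals $\fm\supset I$,
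$$c\equiv1 \bmod\fm\ \text{ if }\alpha\in\fm,\qquad c\equiv0\bmod\fm\ \text{ if }\alpha\notin\fm .$$
After applying (\ref{eqmove}) with $u=cu_1$, the element $\alpha$ is a unit modulo $I$.

\emph{Step 3: we make $\det A$ regular.} Apply (\ref{eqmove}) with $u=ju_0$, where $j$ is an integer in $I$. This does not change $\alpha$ modulo $I$. The new determinant is
$$j^2\beta^2-j\beta\lambda(v,u_0)-q(v),$$
which is regular for $j$ large.

\emph{Step 4: we make $\beta=1$.} Only finitely many maximal ideals $\fm$ contain $\det A$, and $A$ is nonzero modulo each of them. Choose $c\in\Lambda$ which is $1$ modulo such an $\fm$ if the second column of $A$ vanishes modulo $\fm$, and $0$ otherwise. Add $c$ times the first column to the second. The second column is then nonzero modulo these ideals. It is also nonzero modulo every other maximal ideal, since $A$ is invertible there. So $\gamma$ and $\beta$ generate $\Lambda$, and by Lemma \ref{leeuclid} row operations give $\beta=1$.

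We now have $x=f+u+\alpha e$ with $u\in K$, and $q(x)=0$ gives $\alpha=-q(u)$. Thus $x=t(e,u)(f)$, and we may assume $x=f$. For the same reason $y=t(f,u')(e)$ for some $u'\in K$. As $t(f,u')$ fixes $f$, this finishes the proof.
\end{proof}

\subsection{The lattice of the $K3$ surface}

\begin{lemm}\label{lehyperbolic}
The module $\pi_2(M_1)$ contains a hyperbolic pair and an element $u_0$ orthogonal to it with $q(u_0)=-1$.
\end{lemm}

\begin{proof}
The homology sequence of the pair $(S_1,\widetilde M_1)$ identifies $\pi_2(M_1)$ with $R^\perp$ in the $K3$ lattice $\Theta=H^2(S_1,\Z)$. Let $\Theta^+$ be the invariant sublattice. The involution $\iota$ is antisymplectic and its fixed locus is one smooth rational curve. By \cite[Theorem 4.2.2]{nikulin2}, $\Theta^+$ has rank $11$ and discriminant group $(\Z/2)^{11}$. The sublattice $\pi^*H^2(Y_1,\Z)$ has the same rank and discriminant, so it equals $\Theta^+$.

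By (\ref{eqclasses}), $L$ is a characteristic vector of square $-1$ in $H^2(Y_1,\Z)$. So $L^\perp$ is even and unimodular of signature $(1,9)$. It is thus isomorphic to $\Xi:=U\oplus E_8(-1)$, where $U$ is the hyperbolic plane over $\Z$. Therefore
$$\Theta^+=\Z R\oplus\Xi(2).$$

Consider the lattice $\Theta_0=U\oplus\Xi\oplus\Xi$. Let $\iota_0$ be the involution which exchanges the two copies of $\Xi$ and acts on the standard basis of the first summand by $a\mapsto-a'$, $a'\mapsto-a$. Its invariant lattice is $\Theta_0^+=\Z(a-a')\oplus\Xi(2)$. So there is an isometry $\Theta^+\to\Theta_0^+$ sending $R$ to $a-a'$.

The orthogonal complements of $\Theta^+$ and $\Theta_0^+$ are even, indefinite and $2$-elementary, with the same signature and discriminant form. By \cite[Theorems 3.6.2 and 3.6.3]{nikulin1}, any isomorphism between their discriminant forms is induced by an isometry. Hence our isometry extends to an isometry $\Theta\to\Theta_0$, which necessarily takes $\iota$ to $\iota_0$.

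The first copy of $\Xi$ is orthogonal to $a-a'$ and to its own image under $\iota_0$. It therefore lies in $\pi_2(M_1)$, and $\lambda$ restricts on it to the form of $\Xi$. We take the standard basis of $U\subset\Xi$ as hyperbolic pair, and a root of $E_8(-1)$ as $u_0$.
\end{proof}

\subsection{A stable diffeomorphism}

Let $B=B{\rm Spin}\times B(\Z/2)$, mapping to $BSO$ by the sum of the universal spin bundle and two copies of the universal real line bundle $\ell$. A $B$-structure on an oriented manifold amounts to a real line bundle $\ell$ and a spin structure on the sum of the tangent bundle and $\ell\oplus\ell$. The following fact is known, see \cite{teichner}. We recall the argument.

\begin{lemm}\label{lebordism}
The signature is injective on the bordism group $\Omega_4(B)$.
\end{lemm}

\begin{proof}
There is a spectral sequence $E^2_{r,s}=H_r(\Z/2,\Omega_s^{\rm Spin})\Rightarrow\Omega_{r+s}(B)$. Its nonzero terms in total degree $4$ are $E^2_{0,4}=\Z$, $E^2_{2,2}=\Z/2$ and $E^2_{3,1}=\Z/2$. Put $\xi=w_1(\ell)$. By \cite{teichner}, the differential $E^2_{3,1}\to E^2_{1,2}$ is dual to the operation $Sq^2+\xi^2$. This operation sends $\xi$ to $\xi^3$, so the differential is injective.

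It follows that the image of $\Omega_4^{\rm Spin}$ has index at most $2$ in $\Omega_4(B)$. This image is generated by a $K3$ surface, of signature $-16$. An Enriques surface has a $B$-structure and signature $-8$, so it represents the other coset. Hence no nonzero class has signature zero.
\end{proof}

We use the following case of a theorem of Kreck \cite[Theorem 2]{kreck}. Let $M,M'$ be compact connected smooth $4$-manifolds with the same Euler characteristic, and with $B$-structures given by $2$-connected maps to $B$. Suppose that their boundaries are identified compatibly with these structures, and that $M\cup(-M')$ is zero in $\Omega_4(B)$. Then the identification of the boundaries extends to a diffeomorphism after connected sum with the same number of copies of $S^2\times S^2$.

\begin{prop}\label{propstable}
For some $r\geq0$ there is a diffeomorphism
$$g:M_p\,\#\,r(S^2\times S^2)\longrightarrow M_1\,\#\,r(S^2\times S^2)$$
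which is the identity on $\partial\nu$.
\end{prop}

\begin{proof}
By Proposition \ref{propsurfaces}(2) and (3), $M_1$ and $M_p$ have $B$-structures inducing isomorphisms on $\pi_1$. The maps to $B$ are $2$-connected because $\pi_2(B)=0$.

The two line bundles $\ell$ are isomorphic on $\partial\nu$. The two spin structures on $\partial\nu$ then differ by an element of $H^1(\partial\nu,\Z/2)=\Z/2$. This group is generated by the restriction of $w_1(\ell)\in H^1(M_p,\Z/2)$. After changing the spin structure on $M_p$ by $w_1(\ell)$ if necessary, the $B$-structures agree on $\partial\nu$.

By Proposition \ref{propsurfaces}(4), the Euler characteristics are equal and $M_1\cup(-M_p)$ has signature zero. Lemma \ref{lebordism} and Kreck's theorem give the result.
\end{proof}

\subsection{Construction of the $h$-cobordism}

We need the realization theorem of Cappell and Shaneson \cite[Theorem 1.5]{CaS}, see also \cite[Section 2]{khan}. In our situation it says the following. Let $M$ be a compact connected oriented smooth $4$-manifold with fundamental group $\Z/2$ and spin universal cover, and let $u\in\pi_2(M)$. Then $t(e,u)$ is induced by a diffeomorphism of $M\#(S^2\times S^2)$ which is the identity on the boundary. Exchanging the factors of $S^2\times S^2$, we see that the same holds for $t(f,u)$.

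\begin{proof}[Proof of Theorem \ref{theocobordism}]
Let $g$ be as in Proposition \ref{propstable}. It preserves the orientation, so it induces an isometry on $\pi_2$. Let $(e'_i,f'_i)$ and $(e_i,f_i)$, for $1\leq i\leq r$, be the standard hyperbolic pairs in its source and target. Let $H_i$ be the span of $e_i$ and $f_i$.

We claim that $g$ can be chosen so that
\begin{equation}\label{eqpairs}
g_*e'_i=e_i,\qquad g_*f'_i=f_i\qquad(1\leq i\leq r).
\end{equation}
Suppose that this holds for the indices $i>j$. Then $(g_*e'_j,g_*f'_j)$ is orthogonal to $H_{j+1},\dots,H_r$. It therefore lies in $K\perp H_j$, where
$$K=\pi_2(M_1)\perp H_1\perp\dots\perp H_{j-1}.$$
By Lemma \ref{lehyperbolic}, Proposition \ref{proptransitive} applies to $K$. So a product of transformations $t(e_j,u)$ and $t(f_j,u)$, with $u\in K$, takes this pair to $(e_j,f_j)$. These transformations fix $H_{j+1},\dots,H_r$ pointwise. By the theorem of Cappell and Shaneson, they are induced by diffeomorphisms of the target which are the identity on the boundary. Composing $g$ with them gives (\ref{eqpairs}) for $i\geq j$. The claim follows by descending induction.

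Attach $r$ trivial $2$-handles to $M_p\times[0,1]$, so as to obtain a cobordism $W'$ relative to the boundary from $M_p$ to $M_p\#r(S^2\times S^2)$, whose belt spheres have classes $f'_i$. In the same way, form a cobordism $W''$ from $M_1$ to $M_1\#r(S^2\times S^2)$ whose belt spheres have classes $e_i$. Let $W=W'\cup_gW''$.

Starting from $M_p$, the manifold $W$ is built with $r$ trivial $2$-handles, followed by $r$ handles of index $3$ attached along spheres of classes $g_*^{-1}e_i=e'_i$. Hence $\pi_1(M_p)\to\pi_1(W)$ is an isomorphism. The chain complex of the universal cover of $(W,M_p)$ is $\Lambda^r\to\Lambda^r$, and the matrix of its differential is $\lambda(e'_i,f'_j)=\delta_{ij}$. So $M_p\to W$ is a homotopy equivalence by Whitehead's theorem. The same argument applies starting from $M_1$, and the theorem is proved.
\end{proof}

\section{Remarks and open questions}

For $p>1$ the surfaces $S_p$ and $S_1$ are not diffeomorphic \cite{FM}, so the $h$-cobordism $W$ is not a product. The same phenomenon for free involutions appears in Okonek's fake Enriques surfaces \cite{okonek}. The fixed curve is what makes our quotients simply connected.

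\vspace{0.3cm}

(a) {\bf Larger Kodaira dimension.} Each surface factor contributes at most $1$ to the Kodaira dimension, so our construction does not go beyond $n/2$.

\begin{question}
Can a strict Calabi--Yau manifold be diffeomorphic to a projective manifold of general type?
\end{question}

An example with ample canonical bundle would give a closed manifold carrying both a Ricci-flat metric and an Einstein metric of negative scalar curvature. Theorem \ref{theomain} does not provide one.

\vspace{0.3cm}

(b) {\bf Hyper-K\"ahler manifolds.} We do not settle the problem for the remaining building blocks.

\begin{question}
Is a compact K\"ahler manifold which is diffeomorphic to an irreducible hyper-K\"ahler manifold of complex dimension at least $4$ necessarily hyper-K\"ahler?
\end{question}

The Hilbert schemes of points of the surfaces $S_p$ are the first candidates for a counterexample. In dimension $4$ they fail already for cohomological reasons.

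\begin{lemm}
For $p>1$, the rational cohomology ring of $S_p^{[2]}$ is not isomorphic to that of an irreducible hyper-K\"ahler fourfold.
\end{lemm}

\begin{proof}
Put $S=S_p$. We have $H^2(S^{[2]},\Q)=H^2(S,\Q)\oplus\Q\delta$, where $2\delta$ is the class of the exceptional divisor. Let $\varphi(\alpha,t)=\alpha^2-2t^2$. We compute on the blow-up of the diagonal in $S\times S$, using $K_S^2=0$ and $c_2(S)=24$, and find
$$\int_{S^{[2]}}(\alpha+t\delta)^4=3\varphi(\alpha,t)^2+4t^3\,(K_S\cdot\alpha).$$
For a hyper-K\"ahler fourfold, this quartic form is equal to $3\psi^2$ for a complex quadratic form $\psi$, by Fujiki's relation \cite{fujiki}. We would then have
$$3(\psi-\varphi)(\psi+\varphi)=4t^3(K_S\cdot\alpha).$$
As $K_S\neq0$, both factors on the left would be products of the linear forms $t$ and $K_S\cdot\alpha$, up to constants. Then $\varphi$ would have rank at most $2$, whereas it has rank $23$.
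\end{proof}

\vspace{0.1cm}

(c) {\bf Small Picard number.} Our threefold has $b_2=16$, and the construction uses a fibration in an essential way. It says nothing about the following case.

\begin{question}
Is every K\"ahler threefold diffeomorphic to a strict Calabi--Yau threefold with $b_2=1$, for example to the quintic, again Calabi--Yau?
\end{question}

\end{document}
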